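\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hc}{\mathsf{H}}
\newcommand{\type}{\operatorname{type}}

\title{Hypersuccinct Trees from One Lemma --\\
A short proof of universality by random splicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Munro, Nicholson, Seelbach Benkner and Wild (2021) showed that Huffman coding
the micro trees of a tree cover yields a data structure for binary trees with
constant-time navigation, whose space exceeds the self-information of the tree
by only $o(n)$ bits for seven families of tree sources. Their analysis builds
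four source-specific encodings of micro trees and bounds each separately.

We prove the same theorem, for the same data structure, from a single
inequality. It comes from a random experiment that occasionally erases or
redraws a subtree, and each family of sources follows from it in a few lines.
The argument uses only the number and the sizes of the micro trees. It also
needs less from the sources: fringe dominance can be relaxed from
$o(n/\log\log n)$ to $o(n)$ heavy nodes, and the heavy-twig condition can be
dropped.
\end{abstract}

\section{Introduction}

A compressed data structure should be about as small as the output of a good
compressor, and it should answer queries without unpacking its contents. For
strings, both goals are well understood. Universal codes approach the entropy
of a source they do not know~\cite{CT06}, and coding short blocks by their
frequencies combines such compression with constant-time access~\cite{FV07}.

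For trees, the two goals were long pursued separately. Succinct
trees~\cite{Jac89} use $2n+o(n)$ bits for $n$ nodes, and tree
covering~\cite{GRR06,HMR12,FM14} supports a large set of constant-time
operations in that space. Random tree sources and universal codes for them came
later~\cite{KYS09,ZYK14,GHLS19}, without constant-time queries.

The \emph{hypersuccinct trees} of Munro, Nicholson, Seelbach Benkner and
Wild~\cite{MNSW21} meet both goals. They cut a tree into micro trees of
logarithmic size and store the shapes of these with a Huffman code. The work
lies in the analysis. A micro tree is not a sample from the source: it has lost
its ancestors and some descendants, and it may even have probability zero.
Munro et al.\ therefore compare the Huffman code with four purpose-built
encodings, one each for type processes, monotonic sources, fringe-dominated
sources and uniform subclasses. These combine arithmetic or enumerative coding
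with headers for the missing information, and each comes with its own decoding
argument and error terms.

In this paper, we replace all four encodings by one lemma. Take any random
tree, and at each pointer, with small probability, erase the subtree or replace
it by a fresh sample. Every way in which a micro tree departs from the source
is now a rare random event. The experiment defines a probability distribution
on shapes, so Kraft's inequality bounds the Huffman code, and there is nothing
to decode. Beyond textbook facts on prefix codes, our proof imports only the
classical tree-covering index, which Munro et al.\ import in the same form.

\subparagraph{Outline.}
Section~\ref{sec:results} defines the sources and states the theorem.
Section~\ref{sec:code} reduces it to a bound on the total length of the Huffman
codewords, and Section~\ref{sec:univ} proves that bound.
Section~\ref{sec:concl} concludes. Appendix~\ref{sec:related} discusses related
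work and the origin of the ideas we use.

\section{Results}\label{sec:results}

Every node of a binary tree has a left and a right \emph{pointer}, each of
which is null or leads to a child. Throughout, $t$ is a binary tree with
$n=|t|\ge1$ nodes. The \emph{fringe subtree} $t[v]$ consists of $v$ and all its
descendants; its left and right subtrees are $t_L[v]$ and $t_R[v]$. Height
counts the nodes on a longest downward path, so it is at most the size. We
write $n_{\ge b}(t)$ for the number of nodes $v$ with $|t[v]|\ge b$, and
$\lg=\log_2$, with $\lg(1/0)=\infty$. The sources below are those
of~\cite{MNSW21}; each assigns a probability $\PP[t]$ to every tree.

\paragraph{Type processes.}
The \emph{type} of a node is $0$, $1$, $2$ or $3$ if it has no child, only a
left child, two children or only a right child, respectively. Its
\emph{history} $z(v)\in\{1,2,3\}^k$ lists the types of its $k$ nearest proper
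ancestors, padded with $1$s near the root. A \emph{$k$th-order type process}
grows a possibly infinite tree from the top, drawing the type of a node with
history $z$ from a distribution $\tau_z$. Thus
\begin{equation}\label{eq:type}
  \PP[t]=\prod_{v\in t}\tau_{z(v)}(\type(v)).
\end{equation}
It is \emph{memoryless} if $k=0$.

\paragraph{Fixed-size and fixed-height sources.}
Let $\|\cdot\|$ denote size or height, respectively. Such a source is given by
$p:\mathbb N_0^2\to[0,1]$ that sums to $1$, for every $s\ge0$, over the pairs
$(x,y)$ with $x+y=s$, respectively $\max\{x,y\}=s$. In particular, $p(0,0)=1$.
Then
\begin{equation}\label{eq:fixed}
  \PP[t]=\prod_{v\in t}p\bigl(\|t_L[v]\|,\|t_R[v]\|\bigr)
\end{equation}
is a probability distribution on the trees of each given size, respectively
height. The source is \emph{monotonic} if $p$ is nonincreasing in both
arguments. A source is \emph{worst-case fringe-dominated} if, for some
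$b(n)=\Theta(\log n)$,
\begin{equation}\label{eq:fringe}
  n_{\ge b(n)}(t)=o(n/\log\log n)
  \quad\text{uniformly over all $t$ with $\PP[t]>0$.}
\end{equation}

\paragraph{Uniform-subclass sources.}
For a class $\mathcal P$ of trees, let $\mathcal P_s$ be its members of size
$s$. Put $\PP[t]=1/|\mathcal P_n|$ if $t\in\mathcal P$, and $\PP[t]=0$
otherwise. This source is \emph{tame} if
(a)~$\mathcal P$ is closed under taking fringe subtrees,
(b)~condition~\eqref{eq:fringe} holds,
(c)~$\lg|\mathcal P_n|=cn+o(n)$ for a constant $c>0$, and
(d)~it is \emph{heavy-twigged}: for $t\in\mathcal P$, every node $v$ with
$|t[v]|\ge b(n)$ has two subtrees of size $\omega(1)$.

\paragraph{Queries.}
We use a word RAM with $\Theta(\log n)$-bit words. The \emph{navigational
queries} are: parent, degree, left and right child, depth, level ancestor,
number of descendants, height, lowest common ancestor, leftmost and rightmost
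leaf below a node, leftmost and rightmost node of a level, level predecessor
and successor, rank and select in preorder, postorder and inorder, and rank and
select on leaves.

\begin{theorem}[Hypersuccinct binary trees; {\cite[Theorem 2.1]{MNSW21}}]
\label{thm:main}
The hypersuccinct representation of $t$ answers all navigational queries in
$O(1)$ time and occupies $|\Hc(t)|+o(n)$ bits, where the hypersuccinct code
$\Hc$ satisfies $|\Hc(t)|\le 2n+1$ and
\[
  |\Hc(t)|\;\le\;\lg\frac1{\PP[t]}+o(n)
\]
simultaneously for all sources in the following families:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item memoryless type processes,
\item $k$th-order type processes with $k=o(\log n)$,
\item monotonic fixed-size sources,
\item worst-case fringe-dominated fixed-size sources,
\item monotonic fixed-height sources,
\item worst-case fringe-dominated fixed-height sources,
\item tame uniform-subclass sources.
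\end{enumerate}
\end{theorem}

Since $\Hc$ does not depend on the source, one may take the minimum of these
bounds, which is how the theorem is displayed in~\cite{MNSW21}. The error terms
are uniform in $t$. As in the original, they depend on the source through $k$
in (ii) and through the asymptotic hypotheses in (iv), (vi) and (vii).
Table~\ref{tab:plan} summarizes the proof, which also yields the following.

\begin{corollary}[Weaker hypotheses]\label{cor:weak}
Theorem~\ref{thm:main} remains true if $o(n/\log\log n)$ in~\eqref{eq:fringe}
is replaced by $o(n)$ and the heavy-twig condition \textup{(d)} is omitted.
\end{corollary}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Family & Source is started from & Pieces & Redundancy\\
\midrule
(i), (ii) & a random history & micro trees & $O(n(k+\log\log n)/\log n)$\\
(iii), (v) & a random size or height & micro trees & $O(n\log\log n/\log n)$\\
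(iv), (vi), (vii) & a random size or height & nodes, fringe subtrees & $o(n)$\\
\bottomrule
\end{tabular}
\caption{The uses of the splicing lemma. The $O$-constants are absolute.}
\label{tab:plan}
\end{table}

\section{From Tree Covering to a Sum of Codeword Lengths}\label{sec:code}

This section recalls the construction of~\cite{MNSW21} and accounts for its
lower-order parts. It rests on the classical $(2n+o(n))$-bit tree-covering data
structure of Farzan and Munro~\cite{FM14}, with the operations
of~\cite{HMR12} and the inorder support of~\cite{DNRR14}. That result involves
no source and no compression.

\begin{theorem}[Tree covering \cite{FM14,HMR12,DNRR14}]\label{thm:cover}
Let $n\ge2$ and $B=\lceil\frac18\lg n\rceil$. The nodes of $t$ can be
partitioned into $m=O(n/\log n)$ connected subtrees $\mu_1,\dots,\mu_m$, the
\emph{micro trees}, of at most $2B$ nodes each, with the following property.
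There is an index of $o(n)$ bits that answers all navigational queries in
$O(1)$ time, given $O(1)$-time access to the $2|\mu_i|$-bit
balanced-parenthesis string of $\mu_i$ for any $i$.
\end{theorem}

Let $C$ be a Huffman code for the sequence of shapes $\mu_1,\dots,\mu_m$, and
put
\[
  L(t)=\sum_{i=1}^m|C(\mu_i)|.
\]
For a shape $\mu$, let $\bar C(\mu)$ be a flag bit followed by the shorter of
$C(\mu)$ and a plain description of $\mu$ (its size in Elias code, then its
parenthesis string). This is a prefix code with
\begin{equation}\label{eq:cap}
  |\bar C(\mu)|\le 1+\min\bigl\{|C(\mu)|,\;2|\mu|+O(\log B)\bigr\}.
\end{equation}
The micro-tree encoding of $t$ has three parts:
\begin{enumerate}[noitemsep]
\item the numbers $n$ and $m$, the tree obtained by contracting the micro
      trees, and the null pointers at which micro trees attach to their parents;
\item the table of $\bar C$;
\item the codewords $\bar C(\mu_1),\dots,\bar C(\mu_m)$.
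\end{enumerate}
The \emph{hypersuccinct code} $\Hc(t)$ is a flag bit followed by the shorter of
this encoding and the $2n$-bit preorder list of node types (the latter if
$n=1$).\footnote{This last fallback is not spelled out in~\cite{MNSW21}, but
the literal bound $2n+1$ needs it for small $n$. The other bounds hold with or
without it.} The \emph{hypersuccinct representation} consists of Part~3, stored
for random access, and the index of Theorem~\ref{thm:cover}.

\begin{lemma}[Reduction to codeword lengths]\label{lem:reduce}
We have $|\Hc(t)|\le\min\{2n+1,\,L(t)+O(n\log\log n/\log n)\}$, and the
representation answers all navigational queries in $O(1)$ time using
$|\Hc(t)|+o(n)$ bits.
\end{lemma}

\begin{proof}
Part~1 takes $O(\log n+m\log B)$ bits. There are $O(4^{2B})=O(\sqrt n)$ shapes,
so Part~2 takes $O(\sqrt n\log n)$ bits. By~\eqref{eq:cap}, the length $M$ of
Part~3 satisfies $M\le L(t)+m$ and $M\le 2n+o(n)$. This gives the bound on
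$|\Hc(t)|$, and it gives $M\le|\Hc(t)|+o(n)$ for either value of the flag.

To locate codewords, store the position of every $\lceil\lg n\rceil$th one, and
for each codeword its offset from the last stored position. This takes
$O(m\log\log n)=o(n)$ bits. Codewords have at most
$\frac12\lg n+O(\log\log n)$ bits, so a lookup table of $o(n)$ bits turns them
into parenthesis strings in $O(1)$ time. Now apply Theorem~\ref{thm:cover}.
\end{proof}

\section{Universality by Splicing}\label{sec:univ}

It remains to show $L(t)\le\lg(1/\PP[t])+o(n)$, and we may assume $\PP[t]>0$.
About the micro trees we use only that they are connected, that they partition
$t$, and that $m=\Theta(n/\log n)$.

\subsection{The Splicing Lemma}

\begin{definition}[Cuttings]
A \emph{cutting} of $t$ is a set of edges that includes all edges between
different micro trees. Deleting these edges leaves \emph{pieces}
$f_1,\dots,f_r$, where $m\le r\le n$. A \emph{hole} of a piece is a pointer
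that became null by the deletion. A tree \emph{fits} the piece $f_j$ if it
arises from $f_j$ by attaching arbitrary trees, possibly empty or infinite, at
the holes. In particular, $f_j$ fits itself.
\end{definition}

\begin{lemma}[Splicing]\label{lem:splice}
Let $T$ be any random binary tree, possibly empty or infinite. For every
cutting of $t$,
\[
  L(t)\;\le\;\sum_{j=1}^r\lg\frac1{\Pr[T\text{ fits }f_j]}
        \;+\;r\lg\frac{32n}{r}.
\]
\end{lemma}

\begin{proof}
Put $q_j=\Pr[T\text{ fits }f_j]$, which we may assume positive, and
$\varepsilon=r/(4n)\le\frac14$. Start with a sample of $T$ and go through the
pointers of the current tree, null or not, level by level. At each pointer,
independently,
\begin{itemize}[noitemsep]
\item with probability $\varepsilon$, \emph{erase}: make it null;
\item with probability $\varepsilon$, \emph{redraw}: replace its subtree by a
      fresh sample of $T$;
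\item otherwise, \emph{keep} it.
\end{itemize}
Let $Q(\mu)$ be the probability that this ends with the finite tree $\mu$. Then
$\sum_\mu Q(\mu)\le1$.

Here is one way to end with $\mu_i$. At the pointers of $\mu_i$, the experiment
erases where a cut edge leaves $\mu_i$, redraws where a cut edge lies inside
$\mu_i$, and keeps everywhere else. The initial sample fits the top piece of
$\mu_i$, and each fresh sample fits the piece below its cut edge. The result is
indeed $\mu_i$, because a sample can differ from its piece only at holes, and
every hole is overwritten.

These requirements concern independent choices. Over all $i$, they involve each
piece once, each of the $r-1$ cut edges once, and at most $2n$ kept pointers.
Using $1-x\ge4^{-x}$ for $0\le x\le\frac12$, we get
\[
  \prod_{i=1}^m Q(\mu_i)
  \;\ge\;\varepsilon^{r}(1-2\varepsilon)^{2n}\prod_{j=1}^r q_j
  \;\ge\;\Bigl(\frac r{16n}\Bigr)^{r}\prod_{j=1}^r q_j .
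\]
The lengths $\lfloor\lg(1/Q(\mu))\rfloor+1$ of the occurring shapes satisfy
Kraft's inequality, so some prefix code has these lengths. A Huffman code
minimizes the total length among prefix codes~\cite[Chapter~5]{CT06}. Hence
$L(t)\le m+\sum_i\lg(1/Q(\mu_i))$, and the claim follows from $m\le r$.
\end{proof}

\subsection{Memoryless and Higher-Order Sources}

Let $T$ be grown by the type process, with the history of its root chosen
uniformly from $\{1,2,3\}^k$. Take the micro trees as pieces. Suppose that the
root of $T$ receives the history that the root of $\mu_i$ has in $t$, and that
every node of $\mu_i$ draws the type it has in $t$. By induction from the top,
all these nodes then have the same histories as in $t$, and $T$ fits $\mu_i$.
So
\[
  \Pr[T\text{ fits }\mu_i]\;\ge\;3^{-k}\prod_{v\in\mu_i}\tau_{z(v)}(\type(v)),
\]
with types and histories taken in $t$. By~\eqref{eq:type} and
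Lemma~\ref{lem:splice},
\[
  L(t)\;\le\;\lg\frac1{\PP[t]}+mk\lg3+m\lg\frac{32n}m
      \;=\;\lg\frac1{\PP[t]}+O\Bigl(\frac{n(k+\log\log n)}{\log n}\Bigr).
\]
This proves (i) and (ii).

\subsection{Monotonic Sources}

The other five families share one choice of $T$.

\begin{corollary}[Paying for the pieces]\label{cor:pieces}
For every fixed-size, fixed-height or uniform-subclass source and every cutting
of $t$,
\[
  L(t)\;\le\;\sum_{j=1}^r\lg\frac1{\PP[f_j]}\;+\;3r\lg\frac{4n}r .
\]
\end{corollary}

\begin{proof}
Choose $s\ge1$ with probability $1/(s(s+1))$, and let $T$ be a tree of size $s$
from the source (of height $s$ for a fixed-height source, and empty if
$\mathcal P_s=\emptyset$). As height is at most size,
$\Pr[T=f_j]\ge\PP[f_j]/(2|f_j|^2)$. Since $\sum_j|f_j|=n$, concavity gives
$\sum_j\lg(2|f_j|^2)\le r+2r\lg(n/r)$. Apply Lemma~\ref{lem:splice}.
\end{proof}

For a monotonic source, take the micro trees as pieces. Passing from $t$ to
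$\mu_i$ can only reduce the sizes and heights of the subtrees of a node, so it
can only increase that node's factor in~\eqref{eq:fixed}. Hence
$\prod_i\PP[\mu_i]\ge\PP[t]$, and Corollary~\ref{cor:pieces} gives
$L(t)\le\lg(1/\PP[t])+O(n\log\log n/\log n)$. This proves (iii) and (v).

\subsection{Fringe-Dominated and Uniform-Subclass Sources}

In cases (iv), (vi) and (vii), the set $\mathcal F$ of trees of positive
probability is closed under taking fringe subtrees. For (vii) this is
condition~(a), and for the others $\PP[t[v]]$ is a subproduct
of~\eqref{eq:fixed}. We use a finer cutting.

\begin{lemma}[Few pieces]\label{lem:few}
Let $\mathcal F$ be closed under taking fringe subtrees. Suppose that
$n_{\ge b(|f|)}(f)=o(|f|)$ uniformly over $f\in\mathcal F$, for some
$b(s)=O(\log s)$. Then every $t\in\mathcal F$ has a cutting into $r=o(n)$
pieces, each of which is a single node or a fringe subtree of $t$.
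\end{lemma}

\begin{proof}
Call $v$ a \emph{bough node} if $t[v]$ contains an edge between two micro
trees, and cut all edges from bough nodes to their children. This is a cutting.
Ancestors of bough nodes are bough nodes, so each bough node becomes a piece of
its own, and all other pieces are fringe subtrees. If there are $\beta$ bough
nodes, then $r\le2\beta+1$.

Put $a=\lceil\sqrt{\lg n}\,\rceil$. Subtree sizes strictly increase towards the
root, so each of the $m-1$ edges between micro trees lies in fewer than $a$
fringe subtrees of size below $a$. Thus $\beta\le ma+n_{\ge a}(t)$, where
$ma=o(n)$.

To bound $n_{\ge a}(t)$, we apply the hypothesis twice. Let $\delta(s)$ be the
supremum of $n_{\ge b(|f|)}(f)/|f|$ over $f\in\mathcal F$ with $|f|\ge s$, so
that $\delta(s)\to0$. Remove the at most $\delta(n)n$ nodes $v$ with
$|t[v]|\ge b(n)$. What remains are disjoint fringe subtrees $f\in\mathcal F$
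with $|f|<b(n)$. If $|f|<a$, then $n_{\ge a}(f)=0$. Otherwise
$n_{\ge a}(f)\le\delta(a)|f|$, because $b(|f|)=O(\log\log n)$ is at most $a$
for large $n$. Hence $n_{\ge a}(t)\le(\delta(n)+\delta(a))n=o(n)$.
\end{proof}

For this cutting, the error term in Corollary~\ref{cor:pieces} is $o(n)$, since
$x\lg(4/x)\to0$ as $x=r/n\to0$. It remains to bound the sum over the pieces.

\paragraph{Fixed-size and fixed-height sources.}
A single node has probability $p(0,0)=1$, and the nodes of a fringe subtree
have the same factors in~\eqref{eq:fixed} as they have in $t$. All factors are
at most $1$, so $\prod_j\PP[f_j]\ge\PP[t]$. This proves (iv) and (vi).

\paragraph{Uniform-subclass sources.}
All pieces lie in $\mathcal P$; this includes the one-node tree, which is the
fringe subtree at any leaf of $t$. By~(c), for each $\eta>0$ there is a
constant $K_\eta$ with $\lg|\mathcal P_s|\le(c+\eta)s+K_\eta$ whenever
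$\mathcal P_s\ne\emptyset$. Therefore
\[
  \sum_{j=1}^r\lg\frac1{\PP[f_j]}\;\le\;(c+\eta)n+K_\eta r .
\]
As $r=o(n)$ and $\eta$ is arbitrary, the sum is at most
$cn+o(n)=\lg(1/\PP[t])+o(n)$. This proves (vii).

\medskip
Together with Lemma~\ref{lem:reduce}, this completes the proof of
Theorem~\ref{thm:main}. Condition~\eqref{eq:fringe} entered only through the
weaker hypothesis of Lemma~\ref{lem:few}, and (d) was never used, so
Corollary~\ref{cor:weak} follows as well.\qed

\section{Conclusion}\label{sec:concl}

All seven universality statements have the same cause. If the micro trees can
be cut into $r$ pieces that one random tree predicts well, then the Huffman
code pays at most $\lg(n/r)+5$ extra bits per piece. This price falls as the
pieces get smaller, which is why $o(n)$ pieces suffice. The analysis
in~\cite{MNSW21} charges $O(\log\log n)$ bits per bough node and hence needs
the stronger condition~\eqref{eq:fringe}.

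We have treated the main theorem of~\cite{MNSW21}, which concerns binary trees.
It would be interesting to adapt the experiment to ordinal trees, where micro
trees may share their roots.

\appendix
\section{Related Work}\label{sec:related}

\paragraph{Hypersuccinct trees.}
Huffman coding of micro trees was proposed by Munro and Wild~\cite{MW19}.
Theorem~\ref{thm:main} and the construction in Section~\ref{sec:code} are due to
Munro et al.~\cite{MNSW21}, whose proof is in their Appendices C--F. We keep
three of their ideas: comparing the Huffman code with a competitor that knows
the source, the inequality $\prod_i\PP[\mu_i]\ge\PP[t]$ for the monotonic
sources of Ganardi et al.~\cite{GHLS19}, and separating boughs from fringe
subtrees. Our contribution is Lemma~\ref{lem:splice}, which replaces their four
competitor codes, and the count in Lemma~\ref{lem:few}, which needs no special
property of the Farzan--Munro partition.

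\paragraph{Later simplifications.}
To our knowledge, later work has simplified only parts of the result. Chizewer,
Melczer, Munro and Pun~\cite{CMMP24} introduced the relaxed conditions of
Corollary~\ref{cor:weak} for uniform subclasses, calling such classes
\emph{weakly tame}. They give a different data structure, built for the class
at hand, and do not treat families (i)--(vi). Corollary~\ref{cor:weak} shows
that the original, class-independent structure already handles their classes.
Hamada et al.~\cite{HCJKSS24} simplify the representation of the tree cover and
rely on~\cite{MNSW21} for the compression bound.

\paragraph{Information theory.}
Bounding the empirical entropy of a parsing by an auxiliary distribution on
phrases is classical; see Ziv's inequality in~\cite[Chapter~13]{CT06}. For
trees, it underlies the domination properties of~\cite{ZYK14,GHLS19}. Closest
to our treatment of type processes is Ga\'nczorz~\cite{Gan20}, who assigns
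probabilities to descriptions of tree clusters and applies Gibbs' inequality.
Letting a model restart with small probability at each step is familiar from
coding piecewise stationary sequences~\cite{Wil96} and from tracking the best
expert~\cite{HW98}. The splicing experiment applies that idea to the pointers
of a tree.

\end{document}
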